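\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{corollary*}{Main Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cat}{^\smallfrown}

\begin{document}
\title[Optimal moduli of $\xi$-AUS norms]{Optimal moduli of $\xi$-asymptotically uniformly smooth norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every ordinal $\xi$ and every bound on the growth of $Sz_\xi(A,\ee)$, we determine which moduli of $\xi$-asymptotic uniform smoothness this bound guarantees for the operator $A$ under an equivalent norm. The answer is a Dini condition. It is also the answer for Banach spaces when $0<\xi<\omega_1$. For Banach spaces and $\xi=0$ we find a different necessary and sufficient condition. In particular, if $1<p<\infty$ and $1/p+1/q=1$, the bound $Sz_\xi(X,\ee)=O(\ee^{-q})$ guarantees the modulus $\sigma^p\log^\beta(1/\sigma)$ exactly when $\beta>p-1$. We also construct a space whose Szlenk and convex Szlenk functions are not equivalent.
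\end{abstract}

\maketitle

\section{Introduction}

The Szlenk index decides whether a Banach space can be given an asymptotically uniformly smooth (AUS) norm, and the growth of the $\ee$-Szlenk indices restricts the modulus of such a norm. The first statement is due to Knaust, Odell, and Schlumprecht \cite{KOS} for separable spaces and to Raja \cite{Raja} in general. Godefroy, Kalton, and Lancien \cite{GKL} computed the supremum of the attainable power types. After Causey and Dilworth \cite{CD} introduced the transfinite moduli $\rho_\xi$ and $\delta^{w^*}_\xi$, Causey extended this computation to all operators and all ordinals. The definitions are recalled in Section 2.

\begin{theorem}[\cite{C1}]\label{old}
Let $A:X\to Y$ be an operator with $Sz(A)=\omega^{\xi+1}$, and put
$$\mathbf{p}_\xi(A)=\limsup_{\ee\to0^+}\frac{\log Sz_\xi(A,\ee)}{|\log\ee|}.$$
Some equivalent norm on $Y$ makes $A$ $\xi$-AUS with a power type if and only if $\mathbf{p}_\xi(A)<\infty$. In that case the supremum of the attainable power types is the exponent conjugate to $\mathbf{p}_\xi(A)$.
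\end{theorem}

The supremum need not be attained \cite{KOS}. Its attainment was later characterized by upper estimates on infinite weakly null trees \cite{C2}. Intermediate properties, described by a separate norm for each scale, were studied in \cite{C3} and \cite{CFL}. Here we determine exactly how much is lost when one norm must work at all scales and only the growth of $Sz_\xi(A,\cdot)$ is known. This growth need not be of power type.

A \emph{Young function} is a continuous, convex $\varphi:[0,1]\to[0,\infty)$ which is positive on $(0,1]$ and satisfies $\varphi(\tau)=o(\tau)$ at $0$. We put $\varphi^*(\sigma)=\sup_{0\leqslant\tau\leqslant1}(\sigma\tau-\varphi(\tau))$. We call $A:X\to Y$ $(\xi,\varphi)$-\emph{renormable} if, for some equivalent norm on $Y$ and some $c\in(0,1]$,
$$\delta_\xi^{w^*}(\tau;A^*)\geqslant\varphi(c\tau)\qquad(0<\tau\leqslant1).$$
A Banach space is $(\xi,\varphi)$-renormable if its identity is.

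A \emph{growth function} is a function $f:(0,1]\to[1,\infty)$ with $f(1)=1$ such that $\Phi=1/f$, extended by $\Phi(0)=0$, is continuous and convex. We write $Sz_\xi(A,\cdot)\lesssim f$ if there is $C\geqslant1$ with $Sz_\xi(A,\ee)\leqslant Cf(\ee/C)$ for $0<\ee\leqslant1$. The convexity requirement reflects the inequality $Sz_\xi(A,\ee/n)-1\geqslant n(Sz_\xi(A,\ee)-1)$ from \cite{C1}. Our Dini condition is
\begin{equation}\tag{D}
\sum_{k=0}^\infty f(2^{-k})\varphi(c2^{-k})<\infty\quad\text{for some }c\in(0,1].
\end{equation}

\begin{theorem*}
Let $\xi$ be an ordinal.
\begin{enumerate}[(i)]
\item Let $A:X\to Y$ be an operator with $Sz(A)\leqslant\omega^{\xi+1}$, and let $\varphi$ be a Young function such that $\sum_k Sz_\xi(A,2^{-k})\varphi(c2^{-k})<\infty$ for some $c\in(0,1]$. Then $A$ is $(\xi,\varphi)$-renormable. The new norm can be taken arbitrarily close to the given one, and such that $\rho_\xi(\sigma;A)\leqslant\varphi^*(C\sigma)$ for some $C$ and all $\sigma>0$.
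\item For every growth function $f$ there is an operator $A$ with $Sz_\xi(A,\cdot)\lesssim f$ which is $(\xi,\varphi)$-renormable only for those $\varphi$ satisfying \emph{(D)}. If $0<\xi<\omega_1$, then $A$ can be taken to be the identity of a separable Banach space.
\end{enumerate}
Thus all operators with $Sz_\xi(A,\cdot)\lesssim f$ are $(\xi,\varphi)$-renormable if and only if \emph{(D)} holds.
\end{theorem*}

The choice $\varphi(\tau)=\tau^r$ with $r>\mathbf{p}_\xi(A)$ gives the renorming part of Theorem \ref{old}. At the critical exponent we obtain the following, which is sharp for spaces at every ordinal, including $\xi=0$.

\begin{corollary*}
Let $\xi$ be an ordinal, $1<q<\infty$, and $1/p+1/q=1$. All Banach spaces (equivalently, all operators) with $Sz_\xi(\cdot,\ee)=O(\ee^{-q})$ are $(\xi,\varphi)$-renormable if and only if
$$\int_0^1\frac{\varphi(\tau)}{\tau^{q+1}}\,d\tau<\infty.$$
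For each $\beta>p-1$, every such space or operator admits a norm with $\rho_\xi(\sigma)=O(\sigma^p\log^\beta(1/\sigma))$ as $\sigma\to0$. Some such space admits no norm with this property for $\beta=p-1$.
\end{corollary*}

For Banach spaces and $\xi=0$, condition (D) is not always the answer. The Szlenk function of a space is submultiplicative \cite[Lemma 2.1]{GKL}, so we consider growth functions which are \emph{submultiplicative} in the sense that $f(st)\leqslant\kappa f(s)f(t)$ for some $\kappa\geqslant1$ and all $s,t\in(0,1]$. Put
$$g_k=2^{-k}f(2^{-k}),\qquad \varphi_k=2^k\varphi(2^{-k}).$$
Let $\mmm(f)$ be the set of non-negative sequences $(\mu_k)_{k\geqslant0}$ such that
\begin{equation}\label{M}
\sum_{k=j}^m\frac{\mu_k}{g_{k-j}}\leqslant g_m\qquad(0\leqslant j\leqslant m).
\end{equation}

\begin{theorem}\label{spaces}
Let $f$ be a submultiplicative growth function. There is a Banach space $X_f$ with an unconditional basis and $Sz(X_f,\cdot)\lesssim f$ such that the following are equivalent for every Young function $\varphi$.
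\begin{enumerate}[(a)]
\item Every Banach space $X$ with $Sz(X,\cdot)\lesssim f$ is $(0,\varphi)$-renormable.
\item $X_f$ is $(0,\varphi)$-renormable.
\item $\sup\{\sum_k\mu_k\varphi_k:\mu\in\mmm(f)\}<\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{threshold}
\begin{enumerate}[(i)]
\item For a submultiplicative growth function $f$, conditions \emph{(c)} and \emph{(D)} are equivalent for all $\varphi$ if and only if $\sum_k1/g_k<\infty$.
\item Let $a,b>0$ and $\varphi(\tau)=\tau\log^{-b}(e/\tau)$. All Banach spaces with $Sz(X,\ee)=O(\ee^{-1}\log^a(e/\ee))$ are $(0,\varphi)$-renormable if and only if $b>a+\min\{a,1\}$.
\end{enumerate}
\end{corollary}

For operators the threshold in (ii) is $b>a+1$. Our last result concerns the convex Szlenk index $Cz$. By \cite[Theorem 4.5]{GKL}, a separable space with $Sz(X,\ee)=O(\ee^{-1}\log^a(e/\ee))$ has $Cz(X,\ee)=O(\ee^{-1}\log^{a+1}(e/\ee))$. For $a>1$ the extra logarithm cannot be removed or reduced.

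\begin{corollary}\label{convex}
Let $a>1$ and $f(\ee)=\ee^{-1}\log^a(e/\ee)$. There is $c>0$ such that $Cz(X_f,\ee)\geqslant c\,\ee^{-1}\log^{a+1}(e/\ee)$ for $0<\ee\leqslant1$. In particular, $Sz(X_f,\cdot)$ and $Cz(X_f,\cdot)$ are not equivalent.
\end{corollary}

For separable spaces and $\xi=0$, part (i) of the Main Theorem is close to what one obtains by summing the single-scale norms of \cite[Theorem 4.7]{GKL}. The main contributions here are the matching examples and the exact criterion of Theorem \ref{spaces}. We prove (i) directly from the derived sets, using an ultrafilter form of the repeated averaging arguments of \cite{C4} and \cite{C1}. In the space $X_f$, derivations of many different sizes are interlaced along each branch of a tree. This is in the spirit of the yardstick vectors of Kutzarova and Lin \cite{KL}.

\section{Definitions and background}

For a $w^*$-compact $K\subset X^*$ and $\ee>0$, the set $s_\ee(K)$ consists of those $x^*\in K$ all of whose $w^*$-neighborhoods $V$ satisfy $\diam(V\cap K)>\ee$. The iterates $s_\ee^\alpha(K)$ are defined by taking intersections at limit ordinals. They are $w^*$-compact, increase with $K$, and decrease with $\ee$.

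We let $Sz_\xi(K,\ee)$ be the least $\beta$ with $s_\ee^{\omega^\xi\beta}(K)=\varnothing$. We put $Sz(K,\ee)=Sz_0(K,\ee)$ and $Sz(K)=\sup_\ee Sz(K,\ee)$. For an operator $A:X\to Y$ these indices refer to $K=A^*B_{Y^*}$, and for a space $X$ to $K=B_{X^*}$. Thus $Sz(A)\leqslant\omega^{\xi+1}$ means that all $Sz_\xi(A,\ee)$ are finite. The index $Cz(X,\ee)$ is defined like $Sz(X,\ee)$, with $s_\ee(K)$ replaced by its $w^*$-closed convex hull $c_\ee(K)$.

A $B$-\emph{tree} is a set $B$ of non-empty finite sequences which is closed under passing to non-empty initial segments. We write $\preceq$ for the initial segment order and $t^-$ for the immediate predecessor of $t$. The derived trees $B^\zeta$ are obtained by repeatedly deleting maximal members, and $o(B)$ is the least $\zeta$ with $B^\zeta=\varnothing$. A collection $(x_t)_{t\in B}$ is \emph{weakly null} if, for every $\zeta$ and every $t\in(B\cup\{\varnothing\})^{\zeta+1}$, the weak closure of $\{x_s:s\in B^\zeta,\ s^-=t\}$ contains $0$. We define $w^*$-\emph{null} collections in the same way. Following \cite{CD} and \cite{C1}, put
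\begin{align*}
\rho_\xi(\sigma;A)&=\sup\ \inf\{\|y+Ax\|-1:t\in B,\ x\in\co(x_s:s\preceq t)\},\\
\delta_\xi^{w^*}(\tau;A^*)&=\inf\ \sup\Bigl\{\Bigl\|y^*+\sum_{s\preceq t}z_s^*\Bigr\|-1:t\in B\Bigr\}.
\end{align*}
In both lines $B$ ranges over the $B$-trees with $o(B)=\omega^\xi$. The outer supremum is also over $y\in B_Y$ and weakly null $(x_t)_{t\in B}\subset\sigma B_X$. The outer infimum is also over $y^*\in S_{Y^*}$ and $w^*$-null $(z_t^*)_{t\in B}\subset Y^*$ with $\|A^*z_t^*\|>\tau$ for all $t$. Renorming the domain changes these moduli only by constant factors in the argument. The operator $A$ is $\xi$-AUS if $\rho_\xi(\sigma;A)\leqslant o(\sigma)$, with power type $p$ if $\rho_\xi(\sigma;A)\leqslant C\sigma^p$.

We use two results from the literature.

\begin{proposition}\label{quoted}
\begin{enumerate}[(i)]
\item \emph{\cite[Proposition 3.2]{CD}} If $0<\sigma,\tau\leqslant1$ and $\rho_\xi(\sigma;A)\leqslant\sigma\tau$, then $\delta_\xi^{w^*}(6\tau;A^*)\geqslant\sigma\tau$.
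\item \emph{\cite{B2}} If $\omega^{\omega^\zeta}\leqslant\alpha<\omega^{\omega^{\zeta+1}}$, then $Sz(C([0,\alpha]))=\omega^{\zeta+1}$. Consequently, $Sz(C([1,\omega^\gamma]))\leqslant\omega^\xi$ whenever $\gamma<\omega^\xi$.
\end{enumerate}
\end{proposition}

The next facts are standard (compare \cite{B1} and \cite{C4}). We prove them in order to fix the constants.

\begin{lemma}\label{calculus}
Let $K,L\subset X^*$ be non-empty and $w^*$-compact, and let $V$ be $w^*$-open.
\begin{enumerate}[(i)]
\item If $V\cap K\subset L$, then $V\cap s_\ee^\alpha(K)\subset s_\ee^\alpha(L)$.
\item $s_\ee(K)+L\subset s_\ee(K+L)$.
\item If $J:Z\to X$ has norm at most $1$, then $s_{2\ee}^\alpha(J^*K)\subset J^*s_\ee^\alpha(K)$.
\item $Sz_\xi(K+L,4\ee)\leqslant Sz_\xi(K,\ee)+Sz_\xi(L,\ee)-1$ whenever the right side is finite.
\item If $Sz_\xi(L,2r)=1$ and $V\cap K\subset L+rB_{X^*}$, then $V\cap s_{8r}^{\omega^\xi}(K)=\varnothing$.
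\end{enumerate}
\end{lemma}

\begin{proof}
Item (ii) is immediate from the definition, and (i) follows by induction on $\alpha$.

Every point of $s_{2\ee}(M)$ is the $w^*$-limit of a net in $M$ whose members lie at distance greater than $\ee$ from it. Lifting such a net to $K$ and passing to a convergent subnet gives (iii) for $\alpha=1$. Induction and compactness give the general case.

For (iv), let $r_K(a)=\max\{\alpha:a\in s_\ee^\alpha(K)\}$, and define $r_L$ similarly. If $a_i\to a$ weak$^*$ in $K$, then eventually $r_K(a_i)\leqslant r_K(a)$. The inequality is eventually strict if $\|a_i-a\|>\ee$ for all $i$. We claim that every $x\in s_{4\ee}^\alpha(K+L)$ is a sum $a+b$ with $r_K(a)\oplus r_L(b)\geqslant\alpha$, where $\oplus$ is the Hessenberg sum.

At a limit ordinal, take a cluster point of the decompositions given by the smaller ordinals. If $x\in s_{4\ee}^{\alpha+1}(K+L)$, take a net $x_i\to x$ in $s_{4\ee}^\alpha(K+L)$ with $\|x_i-x\|>2\ee$, and decompose $x_i=a_i+b_i$ by the inductive hypothesis. On a subnet, $a_i\to a$, $b_i\to b$, and one of $\|a_i-a\|$, $\|b_i-b\|$ always exceeds $\ee$. Hence $r_K(a)\oplus r_L(b)>\alpha$, which proves the claim. Since $\beta<\omega^\xi m$ and $\gamma<\omega^\xi n$ imply $\beta\oplus\gamma<\omega^\xi(m+n-1)$, we obtain (iv).

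Item (v) follows from (i) and (iv), because $s_{2r}(rB_{X^*})=\varnothing$.
\end{proof}

By convexity, $\varphi(c\tau)\leqslant c\varphi(\tau)$ for $0<c\leqslant1$, and $\ee f(\ee)$ is non-increasing. In particular $f(\ee)\geqslant1/\ee$, $\varphi_k\downarrow0$, and $1=g_0\leqslant g_1\leqslant\cdots$. We use these facts freely.

\section{A renorming theorem}

The first lemma allows us to treat a weakly null tree of order $\omega^\xi$ like a weakly null net.

\begin{lemma}\label{ultra}
Let $o(B)=\omega^\xi$ and let $(x_t)_{t\in B}\subset\sigma B_X$ be weakly null. Let $I$ be the set of pairs $i=(t,z)$ with $t\in B$ and $z\in\co(x_s:s\preceq t)$, and write $z_i=z$. There is an ultrafilter $\uuu$ on $I$ with the following property.
\begin{itemize}
\item[$(*)_\xi$] If $L\subset X^*$ is $w^*$-compact, $\ee>0$, $(x_i^*)\subset L$, and $\lim_\uuu\re x_i^*(z_i)>\sigma\ee$, then $w^*\text{-}\lim_\uuu x_i^*\in s_\ee^{\omega^\xi}(L)$.
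\end{itemize}
\end{lemma}

\begin{proof}
In $(*)_\xi$ it is enough that $x_i^*\in L$ for almost all $i$. Put $T=B\cup\{\varnothing\}$ and
$$I(t,\gamma)=\{(t',z):t\prec t'\in T^\gamma,\ z\in\co(x_s:t\prec s\preceq t')\}.$$
We show by induction on $\zeta$ that, whenever $t\in T^{\gamma+\omega^\zeta}$, some ultrafilter on $I(t,\gamma)$ satisfies $(*)_\zeta$. The lemma is the case $t=\varnothing$, $\gamma=0$, $\zeta=\xi$.

For $\zeta=0$, weak nullity gives an ultrafilter along which $z_i\to0$ weakly. If $x^*=w^*\text{-}\lim x_i^*$, then $\lim\re(x_i^*-x^*)(z_i)>\sigma\ee$. Hence $\lim\|x_i^*-x^*\|>\ee$ and $x^*\in s_\ee(L)$.

Let $\zeta$ be a limit ordinal. For each $\zeta'<\zeta$ choose an ultrafilter $\uuu_{\zeta'}$ on $I(t,\gamma)$ satisfying $(*)_{\zeta'}$. Let $\uuu$ be their limit along an ultrafilter containing the tails of $[0,\zeta)$. Under the hypothesis of $(*)_\zeta$, the $\uuu_{\zeta'}$-limit of $(x_i^*)$ lies in $s_\ee^{\omega^{\zeta'}}(L)$ for almost all $\zeta'$. These sets are closed and decreasing, so the $\uuu$-limit lies in their intersection $s_\ee^{\omega^\zeta}(L)$.

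Suppose the assertion holds for $\zeta$, and let $t_0=t\in T^{\gamma+\omega^{\zeta+1}}$. Fix $n$ and consider tuples $(p_1,\ldots,p_n)$ with
$$p_j=(t_j,w_j)\in I(t_{j-1},\gamma+\omega^\zeta(n-j)).$$
Each of these index sets carries an ultrafilter satisfying $(*)_\zeta$. The iterated limit $\lim_{p_1}\cdots\lim_{p_n}$, transported by the map $(p_j)_j\mapsto(t_n,\frac1n\sum_jw_j)$, defines an ultrafilter $\uuu_n$ on $I(t,\gamma)$. Let $\uuu$ be the limit of the $\uuu_n$ along a free ultrafilter on $\nn$.

Given $(x_i^*)\subset L$, write $x^*_{p_1\ldots p_n}$ for the functional assigned to the image of the tuple. Recursively put $x^*_{p_1\ldots p_{j-1}}=w^*\text{-}\lim_{p_j}x^*_{p_1\ldots p_j}$. Since $w_j$ does not depend on $p_{j+1},\ldots,p_n$,
$$\lim_{\uuu_n}\re x_i^*(z_i)=\frac1n\sum_{j=1}^na_j,\qquad a_j=\lim_{p_1}\cdots\lim_{p_j}\re x^*_{p_1\ldots p_j}(w_j).$$
Let $N_j$ be the number of $l>j$ with $a_l>\sigma\ee$. By downward induction on $j$,
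$$x^*_{p_1\ldots p_j}\in s_\ee^{\omega^\zeta N_j}(L)\quad\text{for almost all }(p_1,\ldots,p_j).$$
The step from $j$ to $j-1$ uses $(*)_\zeta$ if $a_j>\sigma\ee$, and closedness of the derived set otherwise.

Now suppose that $\lim_\uuu\re x_i^*(z_i)>\sigma\ee+\delta$ with $\delta>0$, and let $L\subset CB_{X^*}$. For almost all $n$ we have $\frac1n\sum_ja_j>\sigma\ee+\delta$, and so $N_0\geqslant n\delta/\sigma C$. Thus the $\uuu$-limit of $(x_i^*)$ lies in $s_\ee^{\omega^\zeta N}(L)$ for every $N\in\nn$, which proves $(*)_{\zeta+1}$.
\end{proof}

Fix $A:X\to Y$ with $Sz(A)\leqslant\omega^{\xi+1}$, and put $K=A^*B_{Y^*}$. For a finite, possibly empty sequence $\mathbf{k}=(k_1,\ldots,k_n)$ of non-negative integers, let
$$K_{\mathbf{k}}=s_{2^{-k_n}}^{\omega^\xi}\cdots s_{2^{-k_1}}^{\omega^\xi}(K).$$
Deleting entries of $\mathbf{k}$ enlarges $K_{\mathbf{k}}$. If $K_{\mathbf{k}}\neq\varnothing$, then fewer than $Sz_\xi(A,2^{-m})$ entries of $\mathbf{k}$ are at most $m$. Put
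$$\theta_m=\sup\Bigl\{\sum_{i:\,k_i>m}\varphi(2^{-k_i}):K_{\mathbf{k}}\neq\varnothing\Bigr\}.$$

\begin{theorem}\label{renorm}
If $\theta_m\to0$, then $A$ is $(\xi,\varphi)$-renormable. For any $0<b\leqslant1/2$ the new norm can be chosen so that $\|\cdot\|\leqslant|\cdot|\leqslant(1-b)^{-1}\|\cdot\|$ and $\rho_\xi(\sigma;A)\leqslant\varphi^*(C\sigma)$ for some $C$ and all $\sigma>0$.
\end{theorem}

\begin{proof}
For $x^*\in K$ define
$$u(x^*)=\sup\Bigl\{\sum_i\varphi(2^{-k_i}):x^*\in K_{\mathbf{k}}\Bigr\}.$$
Let $u_m$ be the same supremum over sequences with all entries at most $m$. Only finitely many such sequences have $K_{\mathbf{k}}\neq\varnothing$, and $0\leqslant u_m\leqslant u\leqslant u_m+\theta_m$. In particular $u$ is bounded. Choose $0<\lambda\leqslant1/2$ with $\lambda\sup u\leqslant b$ and $\lambda\varphi(1)\leqslant1$, and set
$$F(y)=\sup_{y^*\in B_{Y^*}}\bigl(\re y^*(y)+\lambda u(A^*y^*)\bigr).$$
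Then $F$ is convex and invariant under unimodular scalars, and $\|y\|\leqslant F(y)\leqslant\|y\|+b$. Hence $\{F\leqslant1\}$ is the unit ball of a norm $|\cdot|$ with the stated equivalence constants. Since $F(0)\leqslant1/2$, convexity gives
\begin{equation}\label{level}
F(y)\leqslant1+r\ \Longrightarrow\ |y|\leqslant1+2r\qquad(r\geqslant0).
\end{equation}

Let $|y|\leqslant1$, let $(x_t)_{t\in B}\subset\sigma B_X$ be weakly null with $o(B)=\omega^\xi$, and take $\uuu$ from Lemma \ref{ultra}. Choose $y_i^*\in B_{Y^*}$ attaining the supremum in $F(y+Az_i)$ to within $\delta>0$. Put
$$y^*=w^*\text{-}\lim_\uuu y_i^*,\qquad a=\sigma^{-1}\lim_\uuu\re A^*y_i^*(z_i),\qquad\Lambda=\max\{2,\|A\|\},$$
and let $\tau=\max\{a,0\}/\Lambda\in[0,1]$. We claim that
\begin{equation}\label{gain}
u(A^*y^*)\geqslant\lim_\uuu u(A^*y_i^*)+\varphi(\tau).
\end{equation}
Fix $m$. For almost all $i$ the value $u_m(A^*y_i^*)$ is attained by one and the same sequence $\mathbf{k}$. Then $A^*y^*\in K_{\mathbf{k}}$. If $a>0$, let $k\geqslant0$ be least with $2^{-k}<a$. Then $2^{-k}\geqslant\tau$, and $(*)_\xi$ gives $A^*y^*\in s_{2^{-k}}^{\omega^\xi}(K_{\mathbf{k}})$. Whether or not $a>0$, we obtain \eqref{gain} up to an error $\theta_m$. Letting $m\to\infty$ proves the claim.

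It follows that
$$\lim_\uuu F(y+Az_i)\leqslant F(y)+\Lambda\sigma\tau-\lambda\varphi(\tau)+\delta\leqslant1+\lambda\varphi^*(\Lambda\sigma/\lambda)+\delta.$$
By \eqref{level}, the new norm satisfies $\rho_\xi(\sigma;A)\leqslant2\lambda\varphi^*(\Lambda\sigma/\lambda)\leqslant\varphi^*(\Lambda\sigma/\lambda)$.

Finally, convexity gives $\varphi^*(\varphi(t)/t)\leqslant\varphi(t)$. For $0<t\leqslant1/2\Lambda$ and $\sigma=\lambda\varphi(t)/\Lambda t$ we therefore have $\rho_\xi(\sigma;A)\leqslant2\lambda\varphi(t)=\sigma\cdot2\Lambda t$. Proposition \ref{quoted}(i) yields
$$\delta^{w^*}_\xi(12\Lambda t;A^*)\geqslant2\lambda\varphi(t)\geqslant\varphi(2\lambda t).\qedhere$$
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of the Main Theorem, part \emph{(i)}]
Apply Theorem \ref{renorm} to the Young function $\tau\mapsto\varphi(c\tau)$, for which $\theta_m\leqslant\sum_{k>m}Sz_\xi(A,2^{-k})\varphi(c2^{-k})\to0$.
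\end{proof}

If $Sz_\xi(A,\cdot)\lesssim f$, we may take the constant in this relation to be a power of $2$. Hence (D) implies the hypothesis of (i), with a smaller $c$.

All our examples are direct sums indexed by forests. Let $T$ be a partially ordered set in which the predecessors of each element form a finite chain, and let $(W_t)_{t\in T}$ be Banach spaces with $Sz(W_t)\leqslant\omega^\xi$. By a \emph{sum} of the $W_t$ we mean a completion $X$ of the finitely supported families $(x_t)$ under a norm with two properties: it is equivalent on each $W_t$ to the given norm, and all coordinate projections $P_F$ are contractive. We identify $v\in X^*$ with a family $(v_t)$, and $\|v_t\|$ always denotes the norm in $W_t^*$. We also write $P_F$ for the adjoint projection.

\begin{lemma}\label{hump}
Let $X$ be a sum and let $L\subset X^*$ be $w^*$-compact with $s_\ee^{\omega^\xi n}(L)\neq\varnothing$. Then there are $v\in L$ and finite, downward closed sets $\varnothing=F_0\subset F_1\subset\cdots\subset F_n$ such that $\|P_{F_i\setminus F_{i-1}}v\|>\ee/8$ for $1\leqslant i\leqslant n$.
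\end{lemma}

\begin{proof}
Suppose that $F_0,\ldots,F_{i-1}$ have been chosen and that some member of $s_\ee^{\omega^\xi(n-i+1)}(L)$ satisfies the first $i-1$ inequalities. These inequalities define a $w^*$-open set $V$. By Lemma \ref{calculus}(iii) and (iv), $Sz(P_{F_{i-1}}L)\leqslant\omega^\xi$. By Lemma \ref{calculus}(v), some $v\in V\cap s_\ee^{\omega^\xi(n-i)}(L)$ has $\|v-P_{F_{i-1}}v\|>\ee/8$. A finitely supported vector witnesses this inequality. Let $F_i$ be a finite, downward closed set containing its support and $F_{i-1}$.
\end{proof}

A \emph{pattern} is a finite, non-empty sequence $(\ee_1,\ldots,\ee_h)$ in $(0,1]$. Put $J=[0,\omega^\xi)\times\nn$. To a family of patterns we associate the forest $T$ containing, for each pattern of length $h$, a separate copy of the tree $J\cup J^2\cup\cdots\cup J^h$. If $t$ has length $i$ in this copy and its last entry is $(\gamma,l)$, put
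$$\ee_t=\ee_i,\qquad W_t=C([1,\omega^\gamma]).$$
By Proposition \ref{quoted}(ii), $Sz(W_t)\leqslant\omega^\xi$. When $\xi=0$, each $W_t$ is the scalar field.

\begin{lemma}\label{obstruction}
Let $X,Y$ be sums over this forest such that the formal identity $A:X\to Y$ is bounded. Assume that $\|x\|_X\leqslant\|x\|_{W_t}$ for $x\in W_t$, and that $\|y\|_Y\geqslant\sum_{s\preceq t}\ee_s\|y_s\|$ for all $y\in Y$ and $t\in T$. If $A$ is $(\xi,\varphi)$-renormable, then for some $c\in(0,1]$ the sums $\sum_i\varphi(c\ee_i)$ are bounded uniformly over the patterns of the family.
\end{lemma}

\begin{proof}
Let $B$ consist of the sequences $(j,\alpha_1,\ldots,\alpha_n)$, $n\geqslant0$, where $j=(\gamma,l)\in J$ and $\alpha_0=\omega^\gamma,\alpha_1,\ldots,\alpha_n$ are points of $[1,\omega^\gamma]$ with strictly decreasing Cantor--Bendixson ranks. Such a sequence lies in $B^\zeta$ exactly when $\alpha_n$ has rank at least $\zeta$. Hence $o(B)=\omega^\xi$.

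Fix a pattern $(\ee_1,\ldots,\ee_h)$ and a node $t$ of its tree of length $i-1<h$, allowing $t=\varnothing$. To $(j,\alpha_1,\ldots,\alpha_n)$ assign the functional $\ee_i(\delta_{\alpha_n}-\delta_{\alpha_{n-1}})$ in the coordinate $t\cat j$, where $\delta_{\alpha_{-1}}=0$. These functionals form a $w^*$-null collection in $Y^*$. At the root this follows by letting $l\to\infty$. At the other nodes it follows because a point of rank greater than $\zeta$ is a limit of points of rank $\zeta$. Each functional has norm at least $\ee_i$ in $X^*$. Each partial sum along a branch is $\ee_i$ times a point mass in one coordinate $t\cat j$.

Let $|\cdot|$ be the new dual norm, with $b^{-1}\|\cdot\|\leqslant|\cdot|\leqslant b\|\cdot\|$ and modulus at least $\varphi(c_0\tau)$. Start with any $y_0^*$ with $\|y_0^*\|=1$, and with $t_0=\varnothing$. Given $y_{i-1}^*$ and $t_{i-1}$, we obtain $y_i^*$ by adding a partial sum of the collection attached to $t_{i-1}$, and we let $t_i$ be the coordinate used. For every such choice $\|y_i^*-y_0^*\|\leqslant1$, so $|y_i^*|\leqslant2b$. Applying the definition of the modulus after dividing by $|y_{i-1}^*|$, we can make the choice so that
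$$|y_i^*|\geqslant|y_{i-1}^*|\bigl(1+\tfrac12\varphi(c_0\ee_i/3b)\bigr).$$
Since $|y_0^*|\geqslant1/b$, we conclude that $\sum_i\varphi(c_0\ee_i/3b)\leqslant4b^2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \emph{(ii)}]
Put $\ee_i=\Phi^{-1}(1/i)$, so that $f(\ee_i)=i$, and use the patterns $(\ee_1,\ldots,\ee_h)$, $h\in\nn$. Exactly $\lfloor f(2^{-k})\rfloor$ of the $\ee_i$ are at least $2^{-k}$. Therefore
$$\sum_kf(2^{-k})\varphi(c2^{-k})\leqslant2\sum_i\ \sum_{k:\,2^{-k}\leqslant\ee_i}\varphi(c2^{-k})\leqslant4\sum_i\varphi(c\ee_i).$$
So the conclusion of Lemma \ref{obstruction} implies (D). It remains to construct examples which satisfy the hypotheses of that lemma and have $Sz_\xi\lesssim f$.

Let $Y$ be the sum with norm $\|y\|_Y=\sup_t\sum_{s\preceq t}\ee_s\|y_s\|$. For $v\in B_{Y^*}$ and any antichain $E$ we have $\sum_{t\in E}\|v_t\|/\ee_t\leqslant1$. We claim that
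\begin{equation}\label{count}
\#\{t:\|v_t\|>r\}\leqslant f(r)\qquad(v\in B_{Y^*},\ 0<r\leqslant1).
\end{equation}
Let $G$ be a finite subset of this set, and let $E$ be the set of its maximal members. For $t\in E$ we have $r<\|v_t\|\leqslant\ee_t$, so the length of $t$ satisfies
$$|t|=f(\ee_t)\leqslant rf(r)/\ee_t\leqslant f(r)\|v_t\|/\ee_t.$$
Hence $\#G\leqslant\sum_{t\in E}|t|\leqslant f(r)$.

\smallskip
\emph{The operator.} Let $A$ be the formal identity from the $\ell_1$-sum of the $W_t$ to $Y$. The dual of the domain carries the supremum norm. By Lemma \ref{hump} and \eqref{count}, $Sz_\xi(A,\ee)\leqslant f(\ee/8)+1$. This proves the first assertion.

\smallskip
\emph{The space.} Suppose $0<\xi<\omega_1$, so that $T$ is countable and each $W_t$ is separable. Choose finite sets $T_n\uparrow T$. In each $W_t$ choose increasing finite-dimensional subspaces $G_{t,n}$ with dense union. Put
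$$Z_n=\Bigl(\bigoplus_{t\in T_n}W_t/G_{t,n}\Bigr)_{\ell_1},\qquad Z=\Bigl(\bigoplus_nZ_n\Bigr)_{c_0},\qquad Qx=\bigl((x_t+G_{t,n})_{t\in T_n}\bigr)_n.$$
Then $Qx\in Z$ for finitely supported $x$. Let $X$ be the sum with norm $\max\{\|x\|_Y,\|Qx\|_Z\}$. It is separable, and its identity satisfies the hypotheses of Lemma \ref{obstruction}. We regard $Y^*$ as a subset of $X^*$, and note that
\begin{gather}
\|v\|_{X^*}\leqslant\|v\|_{Y^*}\leqslant\Pi(v):=\sum_t\|v_t\|/\ee_t,\label{pi}\\
\|v\|_{X^*}\leqslant\max_t\|v_t\|\quad\text{if }v=P_{T_n}v\text{ and }v_t\in G_{t,n}^\perp\text{ for all }t.\label{flat}
\end{gather}

Fix $0<r\leqslant1$. Let $K_1$ consist of the $v\in B_{Y^*}$ with at most $f(r)$ non-zero coordinates, and let $K_2$ consist of those with $\sup_t\|v_t\|\leqslant r$. Both sets are $w^*$-compact. By \eqref{count} and the Hahn--Banach theorem,
\begin{equation}\label{three}
B_{X^*}\subset K_1+K_2+Q^*B_{Z^*}.
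\end{equation}
Derivations of these three sets are taken in $X^*$. Lemma \ref{hump} gives $Sz_\xi(K_1,\ee)\leqslant f(r)+1$ for every $\ee$. By Lemma \ref{calculus}(iv), $Sz(Z_n)\leqslant\omega^\xi$. Since $Z^*$ is an $\ell_1$-sum, Lemma \ref{hump} applied to $Z$, together with Lemma \ref{calculus}(iii), gives $Sz_\xi(Q^*B_{Z^*},\ee)\leqslant16/\ee+1$.

We estimate $K_2$ in two steps. Let $R_h$ be the projection onto the trees of the first $h$ patterns, and put $M_h=R_hK_2$. Each level of the forest is an antichain, so $\Pi\leqslant h$ on $M_h$. We first claim that if $L\subset M_h$ is $w^*$-compact and $x\in s_{14r}(L)$, then $\Pi(y)>\Pi(x)+r$ for some $y\in L$.

Suppose not. Choose $n$ with $\Pi(P_{T_n}x)>\Pi(x)-r$. Let $V$ be the $w^*$-neighborhood of $x$ given by
$$\Pi(P_{T_n}y)>\Pi(x)-r,\qquad\sum_{t\in T_n}\bigl\|(y_t-x_t)|_{G_{t,n}}\bigr\|/\ee_t<r.$$
For $y\in V\cap L$ we have $\Pi(y-P_{T_n}y)\leqslant2r$ and $\Pi(x-P_{T_n}x)\leqslant r$. By the Hahn--Banach theorem, $P_{T_n}(y-x)=w+w'$, where $w,w'$ are supported in $T_n$, $\Pi(w')\leqslant r$, and $w_t\in G_{t,n}^\perp$. Then $\|w_t\|\leqslant3r$, so \eqref{pi} and \eqref{flat} give $\|y-x\|_{X^*}\leqslant7r$. Thus $\diam(V\cap L)\leqslant14r$, a contradiction.

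Iterating the claim shows that $Sz(M_h,14r)$ is finite. Because $\xi>0$, this gives $Sz_\xi(M_h,14r)=1$.

Next we claim that if $L\subset K_2$ is $w^*$-compact and $x\in s_{56r}^{\omega^\xi}(L)$, then $\|y\|_{Y^*}>\|x\|_{Y^*}+r$ for some $y\in L$. The norm of $Y^*$ is additive over the trees of the forest. So for some $h$ the $w^*$-open set $V=\{y:\|R_hy\|_{Y^*}>\|x\|_{Y^*}-r\}$ contains $x$. If the claim failed, we would have
$$V\cap L\subset M_h+2rB_{X^*}\subset M_h+7rB_{X^*},$$
contrary to Lemma \ref{calculus}(v). Iterating this claim gives $Sz_\xi(K_2,56r)\leqslant1/r+1$.

Since $1/r\leqslant f(r)$, two applications of Lemma \ref{calculus}(iv) to \eqref{three} give $Sz_\xi(X,896r)\leqslant Cf(r)$ with an absolute constant $C$.
\end{proof}

\section{Banach spaces with Szlenk index $\omega$}

Throughout this section $f$ is submultiplicative with constant $\kappa$, so that $g_{k+l}\leqslant\kappa g_kg_l$. We write $\mmm=\mmm(f)$. This set contains every non-negative sequence dominated by one of its members. Taking $j=m$ in \eqref{M} shows that $\mu_k\leqslant g_k$ for $\mu\in\mmm$.

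The constraints \eqref{M} come from the next inequality, whose proof combines the arguments behind \cite[Lemmas 2.1 and 2.2]{GKL}.

\begin{lemma}\label{parallel}
Suppose $Sz(X)\leqslant\omega$ and $s_{\ee_n}\cdots s_{\ee_1}(B_{X^*})\neq\varnothing$. Then for all $\delta>0$ and $N\in\nn$,
$$\sum_{i=1}^n\Bigl\lfloor\frac{N}{Sz(X,\ee_i/\delta)}\Bigr\rfloor<Sz(X,\delta/N).$$
\end{lemma}

\begin{proof}
If $j=Sz(X,\ee/\delta)$, then $s_\ee^j(L)\subset s_\delta(L)$ for every $w^*$-compact $L$. Indeed, if $x^*\in L\setminus s_\delta(L)$, some $w^*$-open $V\ni x^*$ has $V\cap L\subset x^*+\delta B_{X^*}$. Lemma \ref{calculus}(i) then gives $V\cap s_\ee^j(L)=\varnothing$.

Let $K_0=B_{X^*}$ and $K_i=s_{\ee_i}(K_{i-1})$, and let $L_i$ be the Minkowski sum of $N$ copies of $K_i$. Put $q_i=\lfloor N/Sz(X,\ee_i/\delta)\rfloor$. By Lemma \ref{calculus}(ii) and the previous paragraph,
$$L_i\subset s_{\ee_i}^N(L_{i-1})\subset s_\delta^{q_i}(L_{i-1}).$$
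Since $L_0=NB_{X^*}$ and $L_n\neq\varnothing$, we get $s_\delta^{q_1+\cdots+q_n}(NB_{X^*})\neq\varnothing$. Dividing by $N$ finishes the proof.
\end{proof}

\begin{proposition}\label{ca}
In Theorem \ref{spaces}, \emph{(c)} implies \emph{(a)}.
\end{proposition}

\begin{proof}
By submultiplicativity, we may assume that $Sz(X,\ee)\leqslant Cf(\ee)$ on $(0,1]$. In the notation of Section 3, with $\xi=0$ and $A=I_X$, let $K_{\mathbf{k}}\neq\varnothing$. Let $n_k$ be the number of entries of $\mathbf{k}$ equal to $k$. Given $j\leqslant m$, delete the entries outside $[j,m]$ and apply Lemma \ref{parallel} with $\delta=2^{-j}$ and $N=2^{m-j}$. This gives
$$\sum_{k=j}^m\frac{2^{m-j}n_k}{Cf(2^{j-k})}\leqslant Cf(2^{-m})+\sum_{k=j}^mn_k\leqslant2Cf(2^{-m}).$$
Equivalently, $(2^{-k}n_k)_k\in2C^2\mmm$. By Theorem \ref{renorm} it is therefore enough to show that
\begin{equation}\label{tail}
\lim_{m\to\infty}\ \sup_{\mu\in\mmm}\ \sum_{k>m}\mu_k\varphi_k=0.
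\end{equation}

If $(g_k)$ is bounded, then \eqref{M} with $j=0$ shows that $\mmm$ is bounded in $\ell_1$, and \eqref{tail} follows from $\varphi_k\downarrow0$.

Suppose that $g_k\to\infty$ and \eqref{tail} fails. We can then find $\delta>0$ and $\mu^1,\mu^2,\ldots\in\mmm$ with successive finite supports such that
$$\sum_k\mu^i_k\varphi_k>\delta,\qquad g_{a_i}\geqslant\sum_{l<i}\|\mu^l\|_{\ell_1},$$
where $a_i$ is the least element of the support of $\mu^i$. For $\mu=\sum_i\mu^i$ and $a_i\leqslant m<a_{i+1}$, the left side of \eqref{M} is at most $g_{a_i}+g_m\leqslant2g_m$. Thus $\mu/2\in\mmm$, while $\sum_k\mu_k\varphi_k=\infty$. This contradicts (c).
\end{proof}

We now construct the extremal space. We do so for every ordinal $\xi$, since this is needed for the Main Corollary.

Consider the non-zero, finitely supported $\mu\in\mmm$ for which all $n_k=2^k\mu_k$ are integers. For each such $\mu$ and each $k$, place $n_k$ copies of the number $2^{-k}$ at the \emph{positions} $1/n_k,2/n_k,\ldots,1$. Listing all these numbers in order of position, with ties broken arbitrarily, gives a pattern. Let $T$ and $(W_t)$ be associated with this countable family of patterns as in Section 4. Each node $t$ has a size $\ee_t=2^{-k(t)}$ and a position $\pi(t)\in(0,1]$, and $\pi$ is non-decreasing along branches.

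A \emph{segment} is a set $S=\{t:s\preceq t\preceq s'\}$ with $s\preceq s'$ in $T$. Put $d(S)=\pi(s')-\pi(s)$. Disjoint subsegments $S'$ of $S$ satisfy $\sum d(S')\leqslant d(S)$. Moreover, with $n_k$ taken from the pattern containing $S$,
\begin{equation}\label{spread}
\#\{t\in S:k(t)=k\}\leqslant d(S)n_k+1.
\end{equation}
Let $l(S)$ be the largest integer $l\geqslant0$ such that $d(S)\leqslant\Phi(2^{-l})$ and $k(t)\geqslant l$ for all $t\in S$. Define
$$a_S=\sum_{t\in S}2^{l(S)-k(t)}\mathbf{1}_{\{t\}}.$$
Let $\ooo$ be the set of finitely supported $u:T\to[0,1]$ with $\sum_t\Phi(u(t))\leqslant1$.

Let $X_{\xi,f}$ be the sum of the $W_t$ with norm
$$\|x\|=\sup\Bigl\{\sum_tv(t)\|x_t\|:v\in\ooo\text{ or }v=a_S\text{ for some segment }S\Bigr\},$$
and put $X_f=X_{0,f}$. Then $X_f$ has a $1$-unconditional basis. Since $\ee_t\leqslant a_S(t)\leqslant1$ on $S$, the identity of $X_{\xi,f}$ satisfies the hypotheses of Lemma \ref{obstruction}.

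Write $\|\cdot\|_*$ for the dual of the corresponding norm on scalar functions. The norm of a finitely supported functional $(v_t)$ is then $\|(\|v_t\|)_t\|_*$. We have $\|a_S\|_*\leqslant1$, and $\|u\|_*\leqslant1$ for $u\in\ooo$.

\begin{lemma}\label{blocks}
There is a constant $C$, depending only on $f$, with the following property. Let $\eta=2^{-\nu}$ with $\nu\in\nn$. Let $\varnothing=F_0\subset\cdots\subset F_n$ be finite and downward closed, and put $E_i=F_i\setminus F_{i-1}$. If $v\geqslant0$ is supported in $F_n$, $\|v\|_*\leqslant1$, and $\|v\mathbf{1}_{E_i}\|_*>7\eta$ for all $i$, then $n\leqslant Cf(\eta)$.
\end{lemma}

\begin{proof}
For any segment $S$, the set $S\cap F_n$ is empty or is a segment, and in the latter case $a_S\mathbf{1}_{F_n}\leqslant a_{S\cap F_n}$. By the bipolar theorem on $\mathbb{R}^{F_n}$,
$$v\leqslant u+\sum_{\alpha=1}^Nc_\alpha a_{S_\alpha},$$
where $u\in\ooo$, $S_\alpha\subset F_n$, $c_\alpha>0$, and $\sum c_\alpha\leqslant1$. Call $t\in S$ \emph{small for} $S$ if $a_S(t)\leqslant\eta$, that is, if $k(t)\geqslant l(S)+\nu$. Otherwise call it \emph{large for} $S$. Splitting each $a_{S_\alpha}$ accordingly gives
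$$\sum_\alpha c_\alpha a_{S_\alpha}=v'+w,$$
where $v'$ collects the small nodes and $w$ the large ones. Note that $v'\leqslant\eta$ pointwise. We count the blocks $E_i$ on which each of $u$, $v'$, $w$ has large norm.

\smallskip
\emph{Step 1: the function $u$.} If $\|u\mathbf{1}_{E_i}\|_*>\eta$, then either $u(t)>\eta$ for some $t\in E_i$, or $\sum_{t\in E_i}\Phi(u(t)/\eta)>1$. In both cases $\sum_{t\in E_i}\Phi(u(t))\geqslant\Phi(\eta)/\kappa$. This happens for at most $\kappa f(\eta)$ values of $i$.

\smallskip
\emph{Step 2: the function $v'$.} Fix $S=S_\alpha$, and put $l=l(S)$ and $m=l+\nu$. Then
\begin{equation}\label{dS}
d(S)f(2^{-m})\leqslant\Phi(2^{-l})f(2^{-l-\nu})\leqslant\kappa f(\eta).
\end{equation}
Also $n_k\leqslant f(2^{-k})\leqslant2^{k-m}f(2^{-m})$ for $k\leqslant m$. By \eqref{spread}, the number of large nodes in $S$ is at most
$$d(S)f(2^{-m})+\nu\leqslant(\kappa+1)f(\eta).$$
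Each non-empty $S\cap E_i$ is a segment. So the small nodes of $S$ split into at most $n+(\kappa+1)f(\eta)$ segments $S'$, each contained in one $E_i$.

For each of these, $a_S\mathbf{1}_{S'}=2^{l-l'}a_{S'}$, where $l'=l(S')$. If $l'\geqslant m$, then $2^{l-l'}\leqslant\eta$. If $l'<m$, then $k(t)\geqslant l'+1$ on $S'$. The maximality of $l'$ and the convexity of $\Phi$ then give
$$d(S')>\Phi(2^{-l'-1})\geqslant2^{m-l'-1}\Phi(2^{-m}).$$
In either case
$$\|a_S\mathbf{1}_{S'}\|_*\leqslant2^{l-l'}\leqslant\eta+2\eta\,d(S')f(2^{-m}).$$
Sum over $S'$, use \eqref{dS}, and then sum over $\alpha$ with the weights $c_\alpha$. We obtain
$$\sum_i\|v'\mathbf{1}_{E_i}\|_*\leqslant\eta n+(3\kappa+1)\eta f(\eta).$$
Thus $\|v'\mathbf{1}_{E_i}\|_*>2\eta$ for at most $n/2+2\kappa f(\eta)$ values of $i$.

\smallskip
\emph{Step 3: a weighted count along one segment.} Let $h(x)=\Phi(x/2\eta)/(x/2\eta)$ for $0<x\leqslant2\eta$, and $h(x)=0$ for $x>2\eta$. Then $h$ is non-decreasing on $(0,2\eta]$, and $h(2\eta\,2^{-i})=1/g_i$. We claim that for every segment $S$ and every $R:S\to(0,\infty)$ which is non-increasing along $S$,
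\begin{equation}\label{harvest}
\sum_{t\text{ large for }S}a_S(t)\,h\bigl(2^{-k(t)}R(t)\bigr)\leqslant(\kappa+4)g_\nu.
\end{equation}

Put $l=l(S)$ and $m=l+\nu$. Let $j(t)$ be the least integer $j\geqslant l$ with $2^{-j}R(t)\leqslant2\eta$. The value of $h$ in \eqref{harvest} is zero if $k(t)<j(t)$, and is at most $1/g_{k(t)-j(t)}$ otherwise. Since $j(\cdot)$ is non-increasing, its non-empty level sets $S^j$ are disjoint segments. Put $d(\varnothing)=0$. By \eqref{spread} and \eqref{M}, the left side of \eqref{harvest} is at most
$$\sum_{j=l}^m\sum_{k=j}^m\bigl(d(S^j)n_k+1\bigr)\frac{2^{l-k}}{g_{k-j}}\leqslant2^ld(S)g_m+4\leqslant\frac{g_{l+\nu}}{g_l}+4\leqslant(\kappa+4)g_\nu.$$

\smallskip
\emph{Step 4: the function $w$.} Enumerate the $S_\alpha$ so that the lengths of their first nodes are non-decreasing in $\alpha$. For $0<z<c_\alpha$ and $t\in S_\alpha$, put
$$R_{\alpha,z}(t)=z2^{l(S_\alpha)}+\sum_{\beta<\alpha,\ t\in S_\beta}c_\beta2^{l(S_\beta)}.$$
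If $t\prec t'$ lie in $S_\alpha$ and $t'\in S_\beta$ with $\beta<\alpha$, then $t\in S_\beta$, because $S_\beta$ starts no later than $S_\alpha$. Hence $R_{\alpha,z}$ is non-increasing along $S_\alpha$.

Fix $t$. Divide $[0,w(t)]$ into consecutive intervals of lengths $c_\alpha a_{S_\alpha}(t)$, where $\alpha$ runs in increasing order through the indices for which $t$ is large for $S_\alpha$. Let $x$ be the point at distance $za_{S_\alpha}(t)$ from the left end of the interval belonging to $\alpha$. Then $2^{-k(t)}R_{\alpha,z}(t)$ equals $x$ plus the earlier small contributions at $t$, so
$$x\leqslant2^{-k(t)}R_{\alpha,z}(t)\leqslant x+v'(t)\leqslant x+\eta.$$
If $x\leqslant\eta$, it follows that $h(x)\leqslant h(2^{-k(t)}R_{\alpha,z}(t))$. With $\bar w(t)=\min\{w(t),\eta\}$ we therefore have
$$\int_0^{\bar w(t)}h(x)\,dx\leqslant\sum_{\alpha:\ t\text{ large for }S_\alpha}\int_0^{c_\alpha}a_{S_\alpha}(t)\,h\bigl(2^{-k(t)}R_{\alpha,z}(t)\bigr)\,dz.$$
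For $0<y\leqslant\eta$ we have $\int_0^yh\geqslant(y/2)h(y/2)=2\eta\,\Phi(y/4\eta)$. Summing over $t$ and using \eqref{harvest} gives
$$\sum_t\Phi\bigl(\bar w(t)/4\eta\bigr)\leqslant\frac{(\kappa+4)g_\nu}{2\eta}=\frac{\kappa+4}{2}f(\eta).$$
If $\|w\mathbf{1}_{E_i}\|_*>4\eta$, then either $w(t)\geqslant\eta$ for some $t\in E_i$, or $w=\bar w$ on $E_i$ and $\sum_{t\in E_i}\Phi(w(t)/4\eta)>1$. In both cases $E_i$ contributes at least $\Phi(1/4)$ to the last sum. So this happens for at most $(\kappa+4)f(1/4)f(\eta)/2$ values of $i$.

\smallskip
Since $\|v\mathbf{1}_{E_i}\|_*>\eta+2\eta+4\eta$, each $i$ is counted in Step 1, 2, or 4. Thus
$$n\leqslant\frac n2+\Bigl(3\kappa+\frac{\kappa+4}{2}f(1/4)\Bigr)f(\eta).\qedhere$$
\end{proof}

\begin{proposition}\label{extremal}
For every ordinal $\xi$, $Sz_\xi(X_{\xi,f},\cdot)\lesssim f$. If $X_{\xi,f}$ is $(\xi,\varphi)$-renormable, then condition \emph{(c)} holds.
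\end{proposition}

\begin{proof}
Lemmas \ref{hump} and \ref{blocks} give $Sz_\xi(X_{\xi,f},56\eta)\leqslant Cf(\eta)+1$ for $\eta=2^{-\nu}$. This is the first assertion.

If the space is $(\xi,\varphi)$-renormable, Lemma \ref{obstruction} provides $r\in\nn$ and $C'$ such that $\sum_kn_k\varphi(2^{-k-r})\leqslant C'$ for each of our patterns. Let $\mu\in\mmm$ be finitely supported. Since $g_{m+r}\leqslant\kappa g_rg_m$, the sequence $(\mu_{k+r}/\kappa g_r)_k$ belongs to $\mmm$. Hence the integers $n_k=\lfloor2^k\mu_{k+r}/\kappa g_r\rfloor$ either all vanish or define one of our patterns. Therefore
$$\sum_{k\geqslant r}\mu_k\varphi_k\leqslant2^r\kappa g_r\sum_k(n_k+1)\varphi(2^{-k-r})\leqslant2^r\kappa g_r\bigl(C'+2\varphi(1)\bigr).$$
The first $r$ terms are controlled by $\mu_k\leqslant g_k$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
Proposition \ref{extremal} with $\xi=0$ gives (a)$\Rightarrow$(b)$\Rightarrow$(c). Proposition \ref{ca} gives (c)$\Rightarrow$(a).
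\end{proof}

\section{Applications}

When $f$ is submultiplicative, the constant $c$ in (D) is irrelevant, and (D) says that $\sum_kg_k\varphi_k<\infty$.

\begin{proof}[Proof of Corollary \ref{threshold}]
(i) Since $\mu_k\leqslant g_k$ on $\mmm(f)$, (D) always implies (c). If $H=\sum_k1/g_k<\infty$, then $(g_k/H)_k\in\mmm(f)$ because $(g_k)$ is non-decreasing. So (c) implies (D).

Suppose $\sum_k1/g_k=\infty$. Put
$$H_m=\sum_{k\leqslant m}1/g_k,\qquad G_m=\sum_{k\leqslant m}g_k,\qquad M_m=\sup_{\mu\in\mmm(f)}\sum_{k\leqslant m}\mu_k.$$
Note that $M_m\geqslant1$. Fix $l$, and add the constraints \eqref{M} for the pairs $(j,j+l)$, $0\leqslant j\leqslant m$. This gives $H_l\sum_{k=l}^m\mu_k\leqslant G_{m+l}$, whence $M_m\leqslant G_l+G_{m+l}/H_l$.

We have $\liminf_mG_{m+l}/G_m=1$. Otherwise $G_m$, and with it $g_m\geqslant G_m/(m+1)$, would grow exponentially, contrary to $\sum_k1/g_k=\infty$. As $H_l\to\infty$, it follows that $\liminf_mM_m/G_m=0$. Choose $m_1<m_2<\cdots$ with $M_{m_i}\leqslant2^{-i}G_{m_i}$, and define the Young function
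$$\varphi(\tau)=\sum_i\frac{\max\{\tau-2^{-m_i-1},0\}}{G_{m_i}}.$$
Then $\varphi_k$ lies between $\frac12\sum_{m_i\geqslant k}1/G_{m_i}$ and twice this quantity. Hence $\sum_k\mu_k\varphi_k\leqslant\sum_i2^{-i}$ on $\mmm(f)$, while $\sum_kg_k\varphi_k=\infty$.

(ii) The function $f(\ee)=\ee^{-1}\log^a(e/\ee)$ is a submultiplicative growth function. Up to constant factors, $g_k$ is $(k+1)^a$ and $\varphi_k$ is $(k+1)^{-b}$. If $b>a+1$, then (D) holds. If $b>2a$, we use \eqref{M} with $j=0$, which gives $\sum_{k\leqslant m}\mu_k\leqslant g_m^2$. Summing over dyadic ranges of $k$ yields (c).

Conversely, a small multiple of the following sequence belongs to $\mmm(f)$:
$$\mu_k=\begin{cases}(k+1)^{2a-1},&a<1,\\ (k+1)/\log(k+3),&a=1,\\ (k+1)^a,&a>1.\end{cases}$$
For $a\geqslant1/2$ the sequence is non-decreasing, and the left side of \eqref{M} is at most $\mu_mH_m=O((m+1)^a)$. For $a<1/2$ it is decreasing, and the left side is at most $\sum_{i\leqslant m}\mu_i/g_i=O((m+1)^a)$. In each case $\sum_k\mu_k\varphi_k=\infty$ when $b\leqslant a+\min\{a,1\}$. Now apply Theorem \ref{spaces}.
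\end{proof}

\begin{proof}[Proof of the Main Corollary]
For $f(\ee)=\ee^{-q}$, condition (D) is the stated integral condition, and $\sum_k1/g_k<\infty$. Sufficiency is part (i) of the Main Theorem. Necessity follows from Proposition \ref{extremal} and Corollary \ref{threshold}(i).

For $\varphi(\tau)=\tau^q\log^{-b}(e/\tau)$, the integral converges exactly when $b>1$. Also $\varphi^*(\sigma)=O(\sigma^p\log^{b(p-1)}(1/\sigma))$ as $\sigma\to0$. This gives every $\beta>p-1$.

Suppose some norm on $X_{\xi,f}$ had $\rho_\xi(\sigma)=O(\sigma^p\log^{p-1}(1/\sigma))$. For small enough $c>0$, the number $\sigma=c\tau^{q-1}/\log(e/\tau)$ would satisfy $\rho_\xi(\sigma)\leqslant\sigma\tau$ for all $0<\tau\leqslant1$. Proposition \ref{quoted}(i) would then make the space $(\xi,\varphi)$-renormable with $b=1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
Let $L$ be convex and $w^*$-compact, and let $N\in\nn$. By Lemma \ref{calculus}(ii), $s_\ee^N(NL)$ contains the sum of $N$ copies of $s_\ee(L)$. Thus $s_\ee(L)\subset s_{\ee/N}^N(L)$, and so $c_\ee(L)\subset c_{\ee/N}^N(L)$. (Compare \cite[Lemma 2.4]{GKL}.)

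Fix $m$. Since $\sum_k1/g_k<\infty$, there is $c>0$, independent of $m$, such that the integers $n_k=\lfloor c2^kg_k\rfloor$, $k\leqslant m$, define one of our patterns $(\ee_1,\ldots,\ee_h)$ once $m$ is large. For each node $t$ of its tree, the functional $\sum_{s\preceq t}\ee_s\mathbf{1}_{\{s\}}$ lies in $B_{X_f^*}$. If $|t|<h$, it is the $w^*$-limit of the functionals attached to the immediate successors of $t$, and these lie at distance at least $\ee_{|t|+1}$ from it. Hence
$$0\in s_{\ee_1/2}\cdots s_{\ee_h/2}(B_{X_f^*}).$$
By the first paragraph,
$$Cz(X_f,2^{-m-1})\geqslant\sum_{k\leqslant m}2^{m-k}n_k\geqslant2^m\Bigl(c\sum_{k\leqslant m}g_k-2\Bigr).$$
The right side is of order $2^mm^{a+1}$. The result follows by monotonicity.
\end{proof}

\section{Closing remarks}

Our criteria describe what can be deduced from the growth of the Szlenk function alone. An individual space may do better. For instance, the Szlenk function of $\ell_p$ has order $\ee^{-q}$, and its norm has power type $p$. By the Main Corollary, other spaces obeying the same bound must lose a logarithmic factor. The requirement $\varphi(\tau)=o(\tau)$ excludes only moduli which are linear near $0$. These correspond to asymptotically flat norms, which are characterized in \cite{C2}.

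For operators the problem is settled at every ordinal, and for Banach spaces at every countable ordinal. For Banach spaces and uncountable $\xi$, Proposition \ref{extremal} shows that (D) is necessary whenever $f$ is submultiplicative and $\sum_k1/g_k<\infty$. This includes $f(\ee)=\ee^{-q}$ for all $q>1$. We have not determined the exact criterion for spaces at uncountable $\xi$ for the remaining growth functions. The space in part (ii) of the Main Theorem uses countability, both to exhaust the forest by finite sets and to approximate the summands by finite-dimensional subspaces.

\end{document}
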